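\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Factorization and Identifiability of\\ Extremal Graphical Models on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extremal graphical models describe sparse dependence between the largest values of a random vector. On a decomposable graph, their density is a product of homogeneous clique factors and is determined by its clique marginals. We find the exact range of these two properties. The first holds on every graph: a positive exponent measure density, continuous or not, has the Markov property if and only if it is a product of homogeneous functions on the cliques. This solves an open problem of Engelke and Hitz. The second characterizes decomposability: every connected non-decomposable graph carries two different models with positive continuous densities and the same clique marginals. Among densities with bounded log-ratio, uniqueness holds exactly for the graphs obtained by gluing graphs with a universal node along complete sets. In particular, it fails on every cycle of length at least four, in contrast to both classical graphical models and the H\"usler--Reiss family.
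\end{abstract}

\section{Introduction}

Floods, heat waves and financial losses do most damage when many variables are large at once. Under multivariate regular variation, such events are described by an exponent measure, or equivalently by the multivariate Pareto distribution that arises as the limit of threshold exceedances \citep{res,roo}. The density $\lambda$ of the exponent measure is homogeneous. This is what permits extrapolation beyond the data, and a sparse representation of $\lambda$ should respect it.

\citet{EH} introduced conditional independence and graphical models in this setting. For a decomposable graph with cliques $\C$ and separators $\mathcal D$, and a positive continuous $\lambda$, their Theorem~1 shows that the pairwise and global Markov properties are both equivalent to
\begin{equation}\label{EHfact}
\lambda(y)=\frac{\prod_{C\in\C}\lambda_C(y_C)}{\prod_{D\in\mathcal D}\lambda_D(y_D)},
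\end{equation}
where $\lambda_I$ denotes the marginal on $I$. This formula has two consequences: $\lambda$ is a product of homogeneous functions on the cliques, and it is determined by its clique marginals. Graphs estimated from data are often not decomposable, and Remark~2 of that paper leaves open whether homogeneous factors exist in this case.

In this paper we determine for which graphs each of the two consequences holds. We show that homogeneous factors exist on every graph and for every positive density. Their orders of homogeneity can be prescribed, and for continuous densities they are given by an explicit formula. Positivity cannot be dropped on any non-decomposable graph.

The second consequence behaves differently. Clique marginals determine all positive continuous models if and only if the graph is decomposable. For ordinary probability distributions, a standard argument gives uniqueness on every graph once the log-ratio of the two densities is bounded. For extremes this is true only on a special class of graphs, which we identify. On the four-cycle, for instance, two different models can have the same four edge marginals while the ratio of their densities is uniformly as close to one as we wish.

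Earlier work extends~\eqref{EHfact} in two directions. \citet{EIS} allow measures that charge lower-dimensional faces and need not be homogeneous, and their Hammersley--Clifford theorem is again for decomposable graphs. On general graphs, the theory has concentrated on H\"usler--Reiss distributions; see \citet{survey} for a review and \citet{ame} and \citet{dev} for recent results. The closest result to ours on marginals is Proposition~4.6 of \citet{HES}, by which a H\"usler--Reiss model on any connected graph is determined, within that family, by its edge marginals. In the classical theory, factors can be chosen invariant under automorphisms of the graph \citep[cf.,][]{cha}. That argument uses an invariant reference configuration, which does not exist for the scaling of $(0,\infty)^d$.

Section~\ref{sec:back} collects the definitions. Section~\ref{sec:fact} treats factorization and Section~\ref{sec:id} treats identifiability. Section~\ref{sec:disc} mentions some remaining questions, and the proofs are in the Appendix.

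\section{Background}\label{sec:back}

\subsection{Notation}

Let $V=\{1,\dots,d\}$ with $d\ge2$. For $x\in\R^V$ and $I\subset V$ we write $x_I=(x_i)_{i\in I}$ and $x_{\setminus I}=x_{V\setminus I}$. Functions of vectors are applied componentwise, $\one$ is a vector of ones, and $\osc(x)=\max_i x_i-\min_i x_i$. A function $g$ on $\R^I$ is \emph{invariant} if $g(x+t\one)=g(x)$ for all $t\in\R$. Identities between densities are understood almost everywhere.

\subsection{Multivariate extreme value theory}

An \emph{exponent measure density} is a measurable function $\lambda:(0,\infty)^d\to[0,\infty)$ such that
\begin{itemize}
\item[(L1)] $\lambda(ty)=t^{-(d+1)}\lambda(y)$ for all $t>0$;
\item[(L2)] $\int_{y_k>1}\lambda(y)\,\mathrm dy=1$ for all $k\in V$.
\end{itemize}
Its marginal $\lambda_I$ is obtained by integrating out $y_{\setminus I}$. The associated multivariate Pareto vector $Y$ has density proportional to $\lambda$ on $\{\max_i y_i>1\}$. The vector $Y^k$, defined as $Y$ given $Y_k>1$, has density $\lambda$ on the product space $\{y_k>1\}$.

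In the logarithmic coordinates $x=\log y$, the density becomes a function $\mu$ with
\begin{equation}\label{hom}
\mu(x+t\one)=e^{-t}\mu(x).
\end{equation}
Conversely, let $\mu\ge0$ satisfy~\eqref{hom} and have finite positive masses $\int_{x_k>0}\mu$, $k\in V$. A translation of $x$ that depends only on these masses turns $\mu$ into an exponent measure density. It does not affect any property studied here, so we ignore the normalization (L2) when constructing examples.

\subsection{Graphical models}

Let $\G=(V,E)$ be an undirected graph, and let $\G_I$ be the subgraph induced on $I$. The cliques are the maximal complete sets. We denote the set of cliques by $\C$ and put $m=|\C|$. A \emph{proper decomposition} of $\G$ is a partition $(A,B,C)$ of $V$ in which $A$ and $C$ are non-empty, and $B$ is complete and separates $A$ from $C$. Its \emph{parts} are $\G_{A\cup B}$ and $\G_{B\cup C}$. A graph is \emph{decomposable} if it is complete or has a proper decomposition with decomposable parts. Equivalently, it has no chordless cycle of length at least four \citep[Chapter~2]{lau}. A connected graph without a proper decomposition is \emph{prime}.

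As in \citet{EH}, $\lambda$ has the pairwise or global Markov property relative to $\G$ if every $Y^k$, $k\in V$, has this property in the ordinary sense. We say that $\lambda$ \emph{factorizes} on $\G$ if it is a product of non-negative measurable functions of $y_C$, $C\in\C$. Applying \citet[Propositions~3.4 and~3.8]{lau} to each $Y^k$ shows that factorization implies the global Markov property, which implies the pairwise one.

\section{Factorization on general graphs}\label{sec:fact}

Our first result is a Hammersley--Clifford theorem with homogeneous factors that requires neither decomposability nor continuity.

\begin{theorem}\label{thm:fact}
Let $\G$ be any graph on $V$ and let $\lambda$ be a positive exponent measure density. The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda$ has the pairwise Markov property relative to $\G$.
\item[(ii)] $\lambda$ has the global Markov property relative to $\G$.
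\item[(iii)] There are positive, measurable and homogeneous functions $\psi_C$ on $(0,\infty)^C$ with
\begin{equation}\label{fact}
\lambda(y)=\prod_{C\in\C}\psi_C(y_C).
\end{equation}
\end{enumerate}
If these hold, then $\G$ is connected, and the orders of homogeneity of the $\psi_C$ can be any real numbers $a_C$ with $\sum_C a_C=-(d+1)$. If $\lambda$ is continuous, the $\psi_C$ can be chosen continuous as well, and~\eqref{fact} then holds everywhere.
\end{theorem}

The new part of the theorem is the homogeneity of the factors. The classical proof constructs factors by M\"obius inversion around a reference point, and scaling moves that point. For continuous densities we let each complete set choose its own reference level and correct for the differences; see~\eqref{gB} for the resulting formula. In general $\log\lambda$ need not be locally integrable, and we use the measurable group cohomology of \citet{moo} instead.

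\begin{remark}
Let an exponent measure charge several faces of $[0,\infty)^d$ and have the global Markov property in the sense of \citet{EIS}. Suppose it has a positive density on the face where exactly the coordinates in $I$ are non-zero, $|I|\ge2$. The subsets $\{y_k>1\}$, $k\in I$, of this face are among their test sets. Theorem~\ref{thm:fact} therefore gives a homogeneous factorization of that density on $\G_I$.
\end{remark}

The next example shows that a homogeneous product of clique functions does not always have homogeneous factors if zeros are allowed.

\begin{example}
Let $\G$ be the four-cycle, $\xi_i=x_{i+1}-x_i$ with indices modulo $4$, and $\beta(s)=(1-|s|)_+$. Put $\mu(x)=e^{-x_1}F(x)$, where
\[
F=\{\beta(\xi_1)+\beta(\xi_1-10)e^{x_2}\}\,\beta(\xi_2)\,\{\beta(\xi_3)+\beta(\xi_3+10)e^{-x_3}\}\,\beta(\xi_4).
\]
Since $\sum_i\xi_i=0$, the mixed terms vanish and
\[
F=\beta(\xi_2)\beta(\xi_4)\{\beta(\xi_1)\beta(\xi_3)+\beta(\xi_1-10)\beta(\xi_3+10)e^{-\xi_2}\}.
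\]
Thus $\mu$ is continuous, satisfies~\eqref{hom} and factorizes on $\G$. Homogeneous factors would give $F=\prod_iF_i(\xi_i)$. On $\{\max_i|\xi_i|<1\}$, the ratio $F(\xi_1+10,\xi_2,\xi_3-10,\xi_4)/F(\xi)$ would then be a function of $(\xi_1,\xi_3)$. It equals $e^{-\xi_2}$, a contradiction.
\end{example}

On decomposable graphs the global Markov property implies factorization without positivity \citep{EIS}. The following analogue of the example of \citet{mou} shows that this holds on no other connected graph.

\begin{proposition}\label{prop:pos}
On every connected non-decomposable graph there is a continuous exponent measure density that has the global Markov property and does not factorize.
\end{proposition}

\section{Identifiability from clique marginals}\label{sec:id}

By~\eqref{EHfact}, a model on a decomposable graph can be specified and estimated through its clique marginals. To describe what happens on other graphs we need one more class. A node is \emph{universal} if it is adjacent to all other nodes.

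\begin{definition}
A connected graph is \emph{cone-decomposable} if it has a universal node, or if it has a proper decomposition with cone-decomposable parts.
\end{definition}

Let $\mathcal M(\G)$ be the set of positive continuous exponent measure densities with the pairwise Markov property relative to $\G$. For $\lambda,\lambda'\in\mathcal M(\G)$ consider the condition
\begin{equation}\label{same}
\lambda_C=\lambda'_C\quad\text{for all } C\in\C.
\end{equation}

\begin{theorem}\label{thm:id}
Let $\G$ be a connected graph.
\begin{enumerate}
\item[(a)] Condition~\eqref{same} implies $\lambda=\lambda'$ for all $\lambda,\lambda'\in\mathcal M(\G)$ if and only if $\G$ is decomposable.
\item[(b)] Condition~\eqref{same} implies $\lambda=\lambda'$ for all $\lambda,\lambda'\in\mathcal M(\G)$ with $\log(\lambda'/\lambda)$ bounded if and only if $\G$ is cone-decomposable.
\end{enumerate}
If $\G$ is not cone-decomposable, then for every $\varepsilon>0$ there are distinct $\lambda,\lambda'\in\mathcal M(\G)$ that satisfy~\eqref{same} and $|\log(\lambda'/\lambda)|\le\varepsilon$ everywhere.
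\end{theorem}

Sufficiency in (a) is the formula~\eqref{EHfact} of \citet{EH}. Both sufficiency statements also hold without continuity.

\begin{example}
A triangle-free graph with a universal node is a star, and two trees glued along a node or an edge form a tree. Hence trees are the only triangle-free cone-decomposable graphs. Uniqueness in (b) therefore fails for all cycles of length at least four and for all rectangular grids with at least two rows and two columns. A wheel with at least four spokes is cone-decomposable but not decomposable, so uniqueness holds in (b) and fails in (a).
\end{example}

The difference from the classical theory can be explained as follows. For probability densities $p$ and $p'$ with equal clique marginals, one writes $\log(p'/p)$ as a sum of clique functions. If these are integrable, then $\int(p'-p)\log(p'/p)=0$, and so $p=p'$ \citep[cf.,][]{csi}. An exponent measure has infinite mass and must first be restricted to a set such as $\{y_k>1\}$. The restriction preserves the equality of marginals on the cliques that contain $k$, but in general not on the others. For a wheel, the hub lies in every clique. The failure of (a) is then due to non-integrable clique functions, a phenomenon related to the example of \citet{sim}.

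The counterexamples are limits of successive corrections. Given two models whose clique marginals differ, we add mass in distant directions so as to cancel most of the difference on the old support. This creates a new difference in those directions, which is smaller than the old one. The added mass is arranged in signed arrays with vanishing line sums. Such arrays are familiar as Markov moves for contingency tables \citep{dia}, where it is also known that their entries can be arbitrarily unbalanced \citep{del}.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:fact} shows that homogeneous clique factors parameterize all extremal graphical models with a positive density. Nonparametric models on an arbitrary graph can thus be built from functions of ratios within cliques without loss of generality. Theorem~\ref{thm:id} shows that clique marginals cannot play the same role. On a cycle, for example, no procedure that uses only the edge marginals can be consistent over all of $\mathcal M(\G)$.

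We have not determined whether a given density, such as a H\"usler--Reiss density on a cycle, shares its clique marginals with another member of $\mathcal M(\G)$. We also leave open which families of clique marginals are attained by $\mathcal M(\G)$ on a non-decomposable graph.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Theorem~\ref{thm:fact}}

Let $L^0$ be the space of measurable real functions on $\R^V$ modulo null sets, with the topology of convergence in standard Gaussian measure. A \emph{complex} is a non-empty family $\A$ of subsets of $V$ that is closed under taking subsets. Let $M_\A\subset L^0$ consist of the sums $\sum_{A\in\A}g_A(x_A)$, and let $\mathcal K$ be the complex of complete sets of $\G$. As in \citet[Theorem~3.9]{lau}, M\"obius inversion gives
\begin{equation}\label{mob}
g(x)=\sum_{A\subset V}\Delta_Ag(x,z),\qquad \Delta_Ag(x,z)=\sum_{B\subset A}(-1)^{|A\setminus B|}g(x_B,z_{\setminus B}).
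\end{equation}
The function $\Delta_Ag$ depends on $x$ only through $x_A$, and it vanishes if $g$ does not depend on some $x_j$, $j\in A$. Fixing a suitable $z$ by Fubini's theorem, we obtain
\begin{equation}\label{crit}
g\in M_\A\quad\iff\quad \Delta_Ag=0\text{ almost everywhere for all }A\notin\A.
\end{equation}
In particular, $M_\A$ is closed and $M_{\A_1}\cap M_{\A_2}=M_{\A_1\cap\A_2}$.

\medskip\noindent\emph{Reduction to invariant functions.}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) were noted in Section~\ref{sec:back}. Assume (i), put $g_0(x)=\log\lambda(e^x)$ and fix $k\in V$. Let $A$ contain non-adjacent nodes $i,j$. On $\{x_k>0\}$, the function $g_0$ is the sum of a function not depending on $x_i$ and one not depending on $x_j$. So $\Delta_Ag_0(x,z)=0$ for almost all $(x,z)$ with $x_k,z_k>0$. By (L1), $\Delta_Ag_0$ is unchanged when $t\one$ is added to both arguments. It therefore vanishes almost everywhere, and $g_0\in M_{\mathcal K}$.

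If $\G$ were disconnected, then $\lambda(y)=\lambda_1(y_A)\lambda_2(y_{\setminus A})$ for positive $\lambda_1,\lambda_2$ and a non-empty proper subset $A$. By (L2), applied to one node in $A$ and one outside, both factors would be integrable. This contradicts $\int_{y_k>t}\lambda=1/t$ for all $t>0$. Hence $\G$ is connected.

Choose $k_C\in C$ for each clique and put $g(x)=g_0(x)-\sum_Ca_Cx_{k_C}$. Then $g$ is invariant and lies in $M_{\mathcal K}$. It suffices to write
\begin{equation}\label{goal}
g(x)=\sum_{C\in\C}\tilde g_C(x_C)\quad\text{with all }\tilde g_C\text{ invariant},
\end{equation}
since we may then take $\psi_C(y_C)=y_{k_C}^{a_C}\exp\tilde g_C(\log y_C)$.

\medskip\noindent\emph{Continuous densities.}
Fix a smooth probability density $\varphi$ on $\R$ with compact support. Let $E_j^s$ be the operator that integrates the variable $x_j$ against $\varphi(\cdot-s)$, and let $\dot E^s_j$ be its derivative in $s$. Operators with different indices commute. Consider the decomposition of \citet{hoe} and its derivative terms,
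\[
P_A^s=\prod_{i\in A}(I-E_i^s)\prod_{i\notin A}E_i^s\,g,\qquad
P_{A,j}^s=\dot E_j^s\prod_{i\in A}(I-E_i^s)\prod_{i\notin A\cup\{j\}}E_i^s\,g,\quad j\notin A.
\]
Both are continuous functions of $(x_A,s)$, and both are unchanged under $(x,s)\mapsto(x+t\one,s+t)$. Moreover,
\begin{equation}\label{der}
g=\sum_{A\subset V}P_A^s,\qquad \frac{\partial}{\partial s}P_A^s=\sum_{j\notin A}P^s_{A,j}-\sum_{j\in A}P^s_{A\setminus\{j\},j}.
\end{equation}
If $i,j$ are not adjacent, then $\Delta_{\{i,j\}}g=0$ everywhere by continuity. So $(I-E_i^s)g$ does not depend on $x_j$, and it is annihilated by $I-E_j^s$ and by $\dot E_j^s$. Thus $P_A^s=0$ unless $A$ is complete, and $P^s_{A,j}=0$ unless $A\cup\{j\}$ is complete.

Let $s_A$ be the mean of the entries of $x_A$, with $s_\emptyset=0$. In $g=\sum_AP_A^0$, substitute $P_A^0=P_A^{s_A}-\int_0^{s_A}\partial_sP_A^s\,\mathrm ds$. By~\eqref{der}, each $P^s_{A,j}$ then occurs twice, with opposite signs and with upper limits $s_A$ and $s_{A\cup\{j\}}$. Hence $g=\sum_{B\in\mathcal K}g_B$, where
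\begin{equation}\label{gB}
g_B(x_B)=P_B^{s_B}(x_B)+\sum_{j\in B}\int_{s_{B\setminus\{j\}}}^{s_B}P^s_{B\setminus\{j\},j}(x_{B\setminus\{j\}})\,\mathrm ds .
\end{equation}
For $|B|\ge2$ all levels in~\eqref{gB} increase by $t$ when $t\one$ is added to $x$, so $g_B$ is continuous and invariant. The term $g_\emptyset$ is constant. Each $P^s_{\emptyset,j}$ is a constant $c_j$, so $g_{\{j\}}$ equals $c_jx_j$ plus a constant. Invariance of $g$ forces $\sum_jc_j=0$. As $\G$ is connected, $\sum_jc_jx_j$ is a linear combination of differences along edges. Assigning each term to a clique that contains its variables gives~\eqref{goal} with continuous summands.

\medskip\noindent\emph{Measurable densities.}
A Polish $\R$-module is a Polish abelian group $M$ with a continuous action of $\R$ by automorphisms. We use three facts about its measurable cohomology groups $H^q(M)=H^q(\R,M)$.
\begin{itemize}
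\item[(C1)] $H^0(M)$ is the group of fixed points, and every short exact sequence of Polish modules induces a long exact sequence in cohomology \citep{moo}.
\item[(C2)] Let $M$ be the group of classes of measurable maps from $\R$ to a Polish abelian group, with the translation action. Then $H^q(M)=0$ for $q\ge1$ \citep{moo}.
\item[(C3)] For $M=\R$ with the trivial action, $H^q(M)=0$ for $q\ge2$. Indeed, these groups equal the continuous cohomology groups \citep[Theorem~A]{aus}, which vanish by van Est's theorem \citep[Chapter~IX]{bor}.
\end{itemize}
Translation along $\one$ makes each $M_\A$ a Polish module. By~\eqref{crit}, the sequence
\begin{equation}\label{MV}
0\to M_{\A_1\cap\A_2}\to M_{\A_1}\oplus M_{\A_2}\to M_{\A_1\cup\A_2}\to0,
\end{equation}
with maps $g\mapsto(g,-g)$ and addition, is exact.

We claim that $H^q(M_\A)=0$ for all $\A$ if $q\ge2$, and for all $\A\ne\{\emptyset\}$ if $q=1$. Suppose first that $\A$ is the power set $2^A$. For $A=\emptyset$ the claim is (C3). Otherwise it is (C2), in the coordinates $x_k$ and $(x_j-x_k)_{j\in A\setminus\{k\}}$ for some $k\in A$. Any other complex is the union of two strictly smaller complexes $\A_1,\A_2$, both different from $\{\emptyset\}$. The claim then follows by induction on $|\A|$ from the exactness of
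\[
H^q(M_{\A_1})\oplus H^q(M_{\A_2})\to H^q(M_\A)\to H^{q+1}(M_{\A_1\cap\A_2}).
\]

Since $\G$ is connected, its cliques can be ordered so that each $C_j$, $j\geq2$, meets an earlier one. Apply~\eqref{MV} with $\A_1=\bigcup_{i<j}2^{C_i}$ and $\A_2=2^{C_j}$. Their intersection is not $\{\emptyset\}$, so $H^1(M_{\A_1\cap\A_2})=0$. By (C1), every fixed point in $M_{\A_1\cup\A_2}$ is the sum of fixed points in $M_{\A_1}$ and $M_{\A_2}$. Iterating, $g$ is a sum of fixed points in the modules $M_{2^C}$, $C\in\C$. Each of these has an invariant version by Fubini's theorem, which proves~\eqref{goal}.\qed

\subsection{Patterns on prime graphs}\label{app:pat}

Throughout this appendix, $\G$ is prime and not complete.

\begin{lemma}\label{lem:prime}
We have $m\ge4$, and $\G_{V\setminus\{v\}}$ is connected for each $v$. For each clique $C$, the graph $\G_{V\setminus C}$ is non-empty and connected, and every node of $C$ has a neighbour outside $C$. Consequently, every node lies in at least two cliques, and the edges not contained in $C$ form a connected graph on $V$.
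\end{lemma}

\begin{proof}
The graph is not decomposable, so it has a chordless cycle of length at least four. The edges of this cycle lie in different cliques. No complete set separates $\G$, which gives the connectivity of $\G_{V\setminus\{v\}}$ and $\G_{V\setminus C}$. If $v\in C$ had no neighbour outside $C$, then $C\setminus\{v\}$ would separate $v$ from $V\setminus C$.
\end{proof}

A \emph{$C$-line} in $\Z^\C$ is a set obtained by fixing all coordinates except the one indexed by $C$. Given a finite set $\Omega\subset\Z^\C$ containing $0$, we put $\Omega^*=\Omega\setminus\{0\}$ and consider only lines that meet $\Omega$. The lines through $0$ are the \emph{root lines}. Any other line is \emph{free} if it contains exactly one point of $\Omega$, and \emph{inner} otherwise. We call $\Omega$ a \emph{pattern} if the following hold.
\begin{itemize}
\item[(P1)] Every point of $\Z^\C$ whose $m$ lines all meet $\Omega$ belongs to $\Omega$.
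\item[(P2)] There is a function $\kappa:\Omega^*\to\R\setminus\{0\}$ with sum $0$ on each inner line and sum $1$ on each root line. Every function on $\Omega^*$ with sum $0$ on each inner line is a multiple of $\kappa$.
\item[(P3)] There is a free line.
\end{itemize}
By (P2) and (P3), only the zero function on $\Omega^*$ has sum $0$ on all non-root lines. By duality, a pattern therefore has the following property.
\begin{itemize}
\item[(P4)] Every function on $\Omega^*$ is of the form $\omega\mapsto\sum_{\ell\ni\omega}c_\ell$, with one real number $c_\ell$ for each non-root line $\ell$.
\end{itemize}

\begin{lemma}\label{lem:pat}
\begin{enumerate}
\item[(I)] Deleting from $\{0,1\}^\C$ the two points whose first $m-1$ coordinates equal $1$ gives a pattern.
\item[(II)] For every $N\ge1$ there is a pattern with $\sum_\omega|\kappa(\omega)|\le12\cdot2^{m-3}$ that has $6\cdot2^{m-3}$ free lines, with $|\kappa|=1/N$ at the point on each of them.
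\end{enumerate}
\end{lemma}

\begin{proof}
Let $3\le n<m$. Suppose that a finite set $\Omega_0\subset\Z^n$ contains $0$ and that its other points carry signs with the following properties. Each root line contains $N$ further points, all positive. Each other line contains either one point or two points of opposite signs. The two-point lines connect $\Omega_0\setminus\{0\}$, and there is a one-point line.

Then $\Omega=\Omega_0\times\{0,1\}^{m-n}$ is a pattern. For (P1), a line in the last direction meets $\Omega$ only if its first $n$ coordinates lie in $\Omega_0$. A line in the first direction meets $\Omega$ only if its last $m-n$ coordinates lie in $\{0,1\}$. For (P2), let $\kappa_0$ be the sign divided by $N$ on $\Omega_0\setminus\{0\}$, let $\kappa_0(0)=-1$, and put $\kappa(\omega,e)=(-1)^{\sum_ie_i}\kappa_0(\omega)$. This has the required line sums. A function with sum $0$ on the inner lines is a multiple of $\kappa$ on $(\Omega_0\setminus\{0\})\times\{0,1\}^{m-n}$, because this set is connected by inner lines with two points. Its value at $(0,e)$, $e\ne0$, is then determined by the inner line in the first direction. The free lines are the one-point lines of $\Omega_0$, with any $e$.

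For (I), take $n=m-1$, $N=1$ and $\Omega_0=\{0,1\}^n\setminus\{\one\}$, with sign $-(-1)^{\sum_i\omega_i}$. A cube of dimension at least three stays connected after removing two antipodal vertices.

For (II), take $n=3$. For $k=1,\dots,N$, let $T_k$ be the hexagon $\{k,k+1\}^3\setminus\{k\one,(k+1)\one\}$. Its points are negative if one coordinate equals $k+1$ and positive if two do. Every line that meets $\bigcup_kT_k$ contains two of its points, with opposite signs, except for the six lines through $\one$ and $(N+1)\one$, which contain one. The lines through $k\one$ join $T_{k-1}$ to $T_k$, so the union is connected.

Now replace each negative point $p_k=(k+1,k,k)$ by the hexagon
\[
T_k'=\big(\{0,k+1\}\times\{0,k\}\times\{0,k\}\big)\setminus\{0,p_k\}.
\]
Its points are positive if they have one non-zero coordinate and negative if they have two. On each line through $p_k$, one negative point of $T'_k$ takes the place of $p_k$. Each root line receives one positive point of $T_k'$. The other lines through points of $T'_k$ are the six edges of this hexagon, and they contain no further points. Together with $0$, the resulting $11N$ points form a set $\Omega_0$ as required.
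\end{proof}

We next place the points of $\Omega$ far apart in $\R^V$. The \emph{state} of $\omega\in\Z^\C$ at a node $v$ is $\pi_v(\omega)=(\omega_C)_{C\not\ni v}$. Put $n_v(0)=0$. For all nodes $v$ and all non-zero states $\pi\in\pi_v(\Omega)$, choose numbers $n_v(\pi)\ge1$ that are jointly linearly independent over $\mathbb Q$. For $L>0$ define
\[
h(\omega)=-L\,\big(n_v(\pi_v(\omega))\big)_{v\in V}\in(-\infty,0]^V,\qquad\omega\in\Omega.
\]
The states at the nodes of $C$ are constant along a $C$-line $\ell$, and they determine $\ell$, since no other clique contains $C$. We may therefore write $h_\ell=h(\omega)_C$ for $\omega\in\ell\cap\Omega$. Root lines have $h_\ell=0$. By linear independence, if $|B|\ge2$ and $\omega,\omega'$ have different states at a node of $B$, then
\begin{equation}\label{far}
\osc\{h(\omega)_B-h(\omega')_B\}\to\infty,\qquad L\to\infty.
\end{equation}

\begin{lemma}\label{lem:rigid}
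Fix $K_0>0$ and let $L$ be large enough. Suppose that $x\in\R^V$ and that, for each $C\in\C$, a $C$-line $\ell_C$ satisfies $\osc(x_C-h_{\ell_C})\le K_0$. Then the lines $\ell_C$ have a common point.
\end{lemma}

\begin{proof}
Let $v\in C\cap C'$, and choose $w\in C\setminus\{v\}$ and $w'\in C'\setminus\{v\}$. Join $w$ to $w'$ by a path avoiding $v$, and consider the closed walk $v,w,\dots,w',v$. Assign $C$ to its first edge, $C'$ to its last edge, and to each other edge a clique that contains it. The increments of $x$ along the walk sum to zero. So the corresponding increments of the vectors $h_{\ell}$ have a sum of absolute value at most $dK_0$.

This sum is $L$ times one of finitely many integer combinations of the numbers $n_j(\pi)$, and the numbers $n_v(\cdot)$ enter only through the first and last edge. If $\ell_C$ and $\ell_{C'}$ had different states at $v$, the combination would be non-zero. This is impossible for large $L$. Hence the lines define a single state at every node.

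Fix a clique $C$. The state at each $v\notin C$ specifies a value for the coordinate $C$. Adjacent nodes outside $C$ lie in a common clique, so they specify the same value. Since $\G_{V\setminus C}$ is connected, there is a single value $\omega_C$. Every other clique has a node outside $C$, so the point $\omega=(\omega_C)_{C\in\C}$ lies on all the lines.
\end{proof}

Finally we give each point a shape. Let $Q_I=\R^I/\R\one$, so that functions on $Q_I$ are invariant functions on $\R^I$. Fix a node $o$ and identify $Q=Q_V$ with the hyperplane $\{x_o=0\}$, equipped with Lebesgue measure. Put
\[
\beta_C(z_C)=\{1-\osc(z_C)\}_+,\qquad b(z)=\prod_{C\in\C}\beta_C(z_C).
\]
A point $\omega\in\Omega^*$ lies on at most one root line. Let $b_\omega$ be the product $b$ with the factor $\beta_C$ omitted if $\omega$ lies on the root $C$-line. By Lemma~\ref{lem:prime}, $b_\omega$ is supported in the compact set $\{\osc\le d\}\subset Q$.

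\begin{lemma}\label{lem:shape}
For every pattern there are integrable functions $\nu_\omega$ on $Q$, $\omega\in\Omega^*$, supported in $\{\osc\le d\}$, with the following properties.
\begin{enumerate}
\item[(i)] $\int\nu_\omega=\kappa(\omega)$.
\item[(ii)] For each inner $C$-line $\ell$, the function $\sum_{\omega\in\ell}\nu_\omega$ has marginal zero on $Q_C$.
\item[(iii)] $\|\nu_\omega\|_1^2\le c\,|\kappa(\omega)|\sum_{\omega'}|\kappa(\omega')|$, where $c$ depends only on $\G$.
\item[(iv)] For each $\gamma>0$ there are continuous functions $\phi_\ell$ on $Q_C$, one for each clique $C$ and each non-root $C$-line $\ell$, such that the sums $\Phi_\omega=\sum_{\ell\ni\omega}\phi_\ell$ satisfy
\[
\sum_{\omega\in\Omega^*}\big\||\kappa(\omega)|b_\omega\Phi_\omega-\nu_\omega\big\|_1\le\gamma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Hilbert space of families $s=(s_\omega)_{\omega\in\Omega^*}$ with $\|s\|^2=\sum_\omega|\kappa(\omega)|\int s_\omega^2b_\omega$, and associate with $s$ the functions $\nu_\omega=|\kappa(\omega)|b_\omega s_\omega$. A \emph{line function} of a non-root $C$-line $\ell$ is a family that equals $\phi(z_C)$ for $\omega\in\ell$ and zero otherwise, with $\phi$ continuous.

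Property (ii) says that $s$ is orthogonal to the line functions of the inner lines. Let $\omega_0$ be the point on some free line. The condition $\int\nu_{\omega_0}=\kappa(\omega_0)$ prescribes the inner product of $s$ with the line function $\phi=1$ of that line. By (P2), these constraints together imply (i).

The constraints define a closed affine subspace. It contains the family for which $\nu_\omega=\kappa(\omega)b/\int b$, whose squared norm is at most $\sum_\omega|\kappa(\omega)|/\int b$ because $b\le b_\omega$. Let $s$ be the element of least norm in this subspace. It lies in the closed span of the line functions. Both (iii) and (iv) now follow from the Cauchy--Schwarz inequality $\|\nu_\omega\|_1^2\le|\kappa(\omega)|\,\|s\|^2\int b_\omega$, applied to $s$ and to its approximation errors.
\end{proof}

\subsection{Correcting clique marginals}\label{app:corr}

The graph $\G$ is still prime and not complete. For a real function $\mu$ on $\R^I$ satisfying~\eqref{hom}, put
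\[
\|\mu\|=\int_{\max x>0}|\mu(x)|\,\mathrm dx .
\]
This is a complete norm on the functions for which it is finite, and taking marginals does not increase it. For a function $F$ on $Q$, let $[F](x)=e^{-x_o}F(x)$. Then $\|[F]\|=\int_Qe^{\max x}|F(x)|\,\mathrm dx$. The shift $S_y\mu=\mu(\cdot-y)$ satisfies
\begin{equation}\label{shift}
\|S_y\mu\|\le e^{\max y}\|\mu\|,\qquad S_y[F]=e^{y_o}[F(\cdot-y)],\qquad (S_y\mu)_C=S_{y_C}\mu_C.
\end{equation}
For an integrable $\nu$ on $Q$ supported in $\{\osc\le d\}$, write $\langle\nu\rangle_\eta=[\eta^{1-d}\nu(\cdot/\eta)]$. We always take $\eta>0$ so small that $e^{\eta d}\le2$. Then $\|\langle\nu\rangle_\eta\|\le2\|\nu\|_1$. Moreover,
\begin{equation}\label{small}
\|(\langle\nu\rangle_\eta)_C\|=O(\eta)\quad\text{if $\nu$ has marginal zero on }Q_C.
\end{equation}
Indeed, for $k\in C$ the function $e^{-x_k}\eta^{1-d}\nu(x/\eta)$ has marginal zero on $C$, and it differs from $\langle\nu\rangle_\eta$ by a factor $1+O(\eta)$.

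A \emph{stage} is a family $(f,r)=(f_C,r_C)_{C\in\C}$ of continuous, compactly supported functions on the spaces $Q_C$, with $f_C\ge0$. It defines
\[
F=\prod_Cf_C,\qquad \mu=[F],\qquad \mu'=\Big[F\exp\sum_Cr_C\Big],\qquad\sigma=\mu'-\mu,\qquad D=\sum_C\|\sigma_C\|.
\]
The function $F$ has compact support in $Q$ because $\G$ is connected. The objects belonging to a second stage carry a tilde. Our aim is to make $D$ small. The first lemma represents the marginals of $-\sigma$ by a function whose norm is comparable to $D$.

\begin{lemma}\label{lem:ext}
For every stage and every $\zeta>0$ there is a continuous, compactly supported $W$ on $Q$ with $\|[W]\|\le2^mD+\zeta$ and $\sum_C\|\sigma_C+[W]_C\|\le\zeta$.
\end{lemma}

\begin{proof}
For each non-empty complete set $A$ choose $a\in A$, and put
\[
\tau^A(x)=\sigma_A(x_A)\prod_{w\notin A}L^{-1}1\{L\le x_a-x_w\le2L\}.
\]
Let $\tau^\emptyset=0$. On the support of $\tau^A$ the maximum of $x$ is attained in $A$, so $\|\tau^A\|=\|\sigma_A\|\le D$. We claim that, for every clique $C$,
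\begin{equation}\label{cap}
\|(\tau^A)_C-(\tau^{A\cap C})_C\|\to0,\qquad L\to\infty.
\end{equation}
If $A\cap C=\emptyset$, then $\max x_C>0$ forces $x_a>L$, and the norm is at most $e^{-L}D$. Otherwise, replace $a$ by the node chosen for $A\cap C$. Since $\osc$ is bounded on the support of $\sigma$, this changes $\tau^A$ by $O(1/L)$ in norm. After the replacement, the two marginals in~\eqref{cap} are equal.

Now let $\tau=\sum_{\emptyset\ne\mathcal S\subset\C}(-1)^{|\mathcal S|}\tau^{\bigcap\mathcal S}$, so that $\|\tau\|\le2^mD$. By~\eqref{cap}, the $C$-marginals of the terms $\mathcal S$ and $\mathcal S\cup\{C\}$ cancel in the limit whenever $\mathcal S$ is non-empty and does not contain $C$. Only $\mathcal S=\{C\}$ remains, so $\tau_C\to-\sigma_C$. Take $L$ large and approximate $\tau$ in norm by some $[W]$.
\end{proof}

The second lemma changes the marginals of $\sigma$ by a prescribed amount near a given point, without altering the stage there. Put $\varepsilon_0=2^{-m-2}$.

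\begin{lemma}\label{lem:ins}
There are constants $K,\theta_0>0$ and integrable functions $\nu^C$ on $Q$, supported in $\{\osc\le d\}$ and with integral one, that have the following property. Let $(f,r)$ be a stage, $U\subset Q$ a compact set on which $F>0$, and $0<\theta\le\theta_0$. For all sufficiently small $\eta$, and all $u\in U$, $t\ne0$ and $R>0$, there is a stage $(\tilde f,\tilde r)$ with $\tilde f_C\ge f_C$ that agrees with $(f,r)$ on $\{\osc\le R\}$ and satisfies
\begin{align}
\sum_C\big\|\big(\tilde\sigma-\sigma-tS_u\langle\nu^C\rangle_\eta\big)_C\big\|&\le\varepsilon_0|t|e^{\max u},\label{ins1}\\
\|\tilde\mu-\mu\|+\|\tilde\mu'-\mu'\|&\le K\theta^{-1}|t|e^{\max u}.\label{ins2}
\end{align}
How small $\eta$ must be depends only on $\theta$ and on the stage near the projections of $U$. If $\G$ has no universal node, then $|\tilde r_C|\le\max_{C'}|r_{C'}(u_{C'})|+K\theta$ wherever $\tilde r_C\ne r_C$.
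\end{lemma}

\begin{proof}
\emph{Choice of the pattern.} If $\G$ has no universal node, use pattern (I) of Lemma~\ref{lem:pat}. Otherwise use pattern (II). By Lemma~\ref{lem:shape}(iii), we can then choose $N$ so large that the sum of $\|\nu_\omega\|_1$ over the free lines, with $\omega$ the point on the line, is at most $\varepsilon_0/8$. In both cases fix functions $\phi_\ell$ as in Lemma~\ref{lem:shape}(iv) for $\gamma=\varepsilon_0/(8m)$. Let $\nu^C$ be the sum of the $\nu_\omega$ on the root $C$-line, which has integral one by (P2). These choices depend only on $\G$.

\emph{Choice of constants.} By (P4), there are numbers $a_\ell>0$ and $c_\ell\in\R$, indexed by the non-root lines, such that for every $\omega\in\Omega^*$
\begin{equation}\label{const}
\prod_{\ell\ni\omega}a_\ell=|t|\theta^{-1}\eta^{1-d}|\kappa(\omega)|e^{h_o(\omega)},\qquad\sum_{\ell\ni\omega}c_\ell=0.
\end{equation}
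Here the product and the sum include the root lines, with the conventions $a_\ell=f_C(u_C)$ and $c_\ell=r_C(u_C)$ for the root $C$-line.

For pattern (I) we can also ensure $|c_\ell|\le\max_C|r_C(u_C)|$. Order the cliques cyclically. For each $C$, walk from $0$ towards $\one$ by switching the coordinates to $1$ in cyclic order, starting with $C$, and stop on leaving $\Omega$. The $m$ walks have no point of $\Omega^*$ in common, and the first line of each is a root line. Give the successive lines of the walk for $C$ the values $r_C(u_C),-r_C(u_C),r_C(u_C),\dots$, and give all other lines the value zero.

\emph{The new stage.} For a non-root $C$-line put $z_\ell=(x_C-u_C-h_\ell)/\eta$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,1]$ and to zero on $[2,\infty)$. With sums over the non-root $C$-lines, define
\[
\tilde f_C=f_C+\sum_\ell a_\ell\beta_C(z_\ell),\qquad
\tilde r_C=r_C+\sum_\ell\chi(\osc z_\ell)\{c_\ell+\sgn(t)\theta\phi_\ell(z_\ell)\}.
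\]
The parameter $L$ is chosen last. By~\eqref{far}, for large $L$ the sets $\{\osc z_\ell\le2\}$ are disjoint from each other, from $\{\osc\le R\}$, and from the supports of $f_C$ and $r_C$. This gives the agreement on $\{\osc\le R\}$ and, for pattern (I), the bound on $\tilde r_C$.

Expand $\tilde F=\prod_C\tilde f_C$. Each term corresponds to a choice of one $C$-line for every $C$, where the root line stands for $f_C$. The supports of the factors allow us to apply Lemma~\ref{lem:rigid} with a constant $K_0$ that does not depend on $L$. So a term vanishes unless its lines have a common point, and this point lies in $\Omega$ by (P1). Hence
\[
\tilde F=F+\sum_{\omega\in\Omega^*}F_\omega,
\]
where $F_\omega$ is the term given by the lines through $\omega$. On the support of $F$ we have $\sum_C\tilde r_C=\sum_Cr_C$. At $x=u+h(\omega)+\eta z$, equation~\eqref{const} gives
\[
F_\omega(x)=|t|\theta^{-1}\eta^{1-d}|\kappa(\omega)|e^{h_o(\omega)}b_\omega(z)\rho_\omega(z),\qquad
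\sum_C\tilde r_C(x_C)=\sgn(t)\theta\Phi_\omega(z)+\delta_\omega(z),
\]
the second identity holding where $b_\omega(z)>0$. Here $\rho_\omega=f_C(u_C+\eta z_C)/f_C(u_C)$ and $\delta_\omega=r_C(u_C+\eta z_C)-r_C(u_C)$ if $\omega$ lies on the root $C$-line. Otherwise $\rho_\omega=1$ and $\delta_\omega=0$. As $\eta\to0$, we have $\rho_\omega\to1$ and $\delta_\omega\to0$ uniformly for $u\in U$ and $\osc z\le d$.

\emph{Estimates.} By~\eqref{shift} and $u_o=0$,
\[
[F_\omega]=|t|\theta^{-1}S_{u+h(\omega)}\big\langle|\kappa(\omega)|b_\omega\rho_\omega\big\rangle_\eta.
\]
Since $h(\omega)\le0$, this proves~\eqref{ins2}. In the same way,
\[
\tilde\sigma-\sigma=t\sum_{\omega\in\Omega^*}S_{u+h(\omega)}\langle\tilde\nu_\omega\rangle_\eta,\qquad
\tilde\nu_\omega=|\kappa(\omega)|b_\omega\rho_\omega\,\frac{\exp\{\sgn(t)\theta\Phi_\omega+\delta_\omega\}-1}{\sgn(t)\theta}.
\]
Choosing first $\theta_0$ and then $\eta$ small, we get $\sum_\omega\|\tilde\nu_\omega-\nu_\omega\|_1\le2\gamma$. In units of $|t|e^{\max u}$, replacing $\tilde\nu_\omega$ by $\nu_\omega$ changes the left-hand side of~\eqref{ins1} by at most $4m\gamma=\varepsilon_0/2$.

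After this replacement, group the terms of the $C$-marginal by $C$-lines. The line $\ell$ contributes
\[
tS_{u_C+h_\ell}\Big(\Big\langle\sum_{\omega\in\ell\cap\Omega^*}\nu_\omega\Big\rangle_\eta\Big)_C .
\]
The root line gives exactly the term subtracted in~\eqref{ins1}. The inner lines of all cliques contribute at most $\varepsilon_0/4$ for small $\eta$, by Lemma~\ref{lem:shape}(ii) and~\eqref{small}. For pattern (II), the free lines contribute at most $\varepsilon_0/4$ by the choice of $N$.

For pattern (I), every node has a non-neighbour, which lies in at least two cliques by Lemma~\ref{lem:prime}. So every node is missed by at least two cliques, and hence by one of the first $m-1$. A free line passes through a point whose first $m-1$ coordinates equal $1$. All its states are therefore non-zero, and $h_\ell\le-L\one$. The free lines thus contribute $O(e^{-L})$, which is below $\varepsilon_0/4$ for large $L$. This proves~\eqref{ins1}.
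\end{proof}

\begin{lemma}\label{lem:step}
For every stage $(f,r)$, all $R,\zeta>0$ and $0<\theta\le\theta_0$, there is a stage $(\tilde f,\tilde r)$ such that
\begin{enumerate}
\item[(i)] $\tilde f_C\ge f_C$ everywhere, while $0<\tilde f_C\le f_C+\zeta$ and $\tilde r_C=r_C$ on $\{\osc\le R\}$;
\item[(ii)] $\tilde D\le D/4+\zeta$ and $\|\tilde\mu-\mu\|+\|\tilde\mu'-\mu'\|\le2^mKD/\theta+\zeta$;
\item[(iii)] if $\G$ has no universal node, then $\max_C\sup|\tilde r_C|\le\max_C\sup|r_C|+K\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta'>0$ be small, and take $W$ from Lemma~\ref{lem:ext} with $\zeta'$ in place of $\zeta$. Enlarge $R$ so that the support $U$ of $W$ lies in $\{\osc<R\}$. Add to each $f_C$ a small multiple of a non-negative, continuous, compactly supported function that is positive on $\{\osc\le R\}$. The multiple can be chosen so that $f_C$ changes by at most $\zeta'$ uniformly, and $\mu$ and $\mu'$ change by at most $\zeta'$ in norm.

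Since $\int\nu^C=1$, for each $C$ we have
\[
\int_QW(u)S_u\langle\nu^C\rangle_\eta\,\mathrm du=\big[W*\eta^{1-d}\nu^C(\cdot/\eta)\big]\to[W]
\]
in norm as $\eta\to0$. Fix $\eta$ small enough for this approximation and for Lemma~\ref{lem:ins}. The integrand is continuous in norm. Riemann sums therefore give finitely many $u_j\in U$ and $t_j\ne0$ with
\[
\sum_C\Big\|\sum_jt_jS_{u_j}\langle\nu^C\rangle_\eta-[W]\Big\|\le\zeta',\qquad\sum_j|t_j|e^{\max u_j}\le2^mD+2\zeta'.
\]
Apply Lemma~\ref{lem:ins} to the pairs $(u_j,t_j)$ one after the other. No application changes the stage on $\{\osc\le R\}$. So the same $\eta$ serves for all of them, and (i) and (iii) hold. Summing~\eqref{ins1} gives $\tilde D\le\varepsilon_02^mD+O(\zeta')$. Together with the sum of~\eqref{ins2}, this yields (ii) for small $\zeta'$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:id} and Proposition~\ref{prop:pos}}

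We use the following way of extending a density from a non-empty set $I\subset V$ to a connected graph on $V$. For each $w\notin I$ choose a neighbour $w^-$ that is closer to $I$ than $w$ is. If $\mu$ is a density on $\R^I$ satisfying~\eqref{hom}, put
\begin{equation}\label{attach}
\bar\mu(x)=\mu(x_I)\prod_{w\notin I}\varphi(x_w-x_{w^-}),
\end{equation}
where now $\varphi$ is the standard normal density. Then $\bar\mu$ satisfies~\eqref{hom} and has marginal $\mu$ on $I$. Its masses $\int_{x_k>0}\bar\mu$ are finite and positive if those of $\mu$ are.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
\emph{Sufficiency.} We argue by induction on $d$, for positive densities that need not be continuous. There is nothing to prove for a complete graph.

Suppose that $k$ is universal and $r=\log(\lambda'/\lambda)$ is bounded. By Theorem~\ref{thm:fact}, $r(e^x)$ belongs to $M_{\mathcal K}$. Then~\eqref{mob} and~\eqref{crit}, with a suitable fixed $z$, write $r$ as a sum of bounded functions on the cliques. Every clique contains $k$, so the probability densities $\lambda$ and $\lambda'$ on $\{y_k>1\}$ have the same clique marginals. Hence
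\[
0=\int_{y_k>1}r\,(\lambda'-\lambda)=\int_{y_k>1}r\,(e^r-1)\,\lambda.
\]
It follows that $r=0$ almost everywhere on this set, and by homogeneity on $(0,\infty)^d$.

Now let $(A,B,C)$ be a proper decomposition. Integrating~\eqref{fact} shows that $\lambda=\lambda_{A\cup B}\lambda_{B\cup C}/\lambda_B$. Since $B$ is complete, it also shows that $\lambda_{A\cup B}$ and $\lambda_{B\cup C}$ factorize on the two parts, which are connected. The same holds for $\lambda'$. Condition~\eqref{same} and any bound on the log-ratio pass to the marginals on the parts. The induction hypothesis therefore gives $\lambda=\lambda'$.

\emph{Necessity for prime graphs.} Let $\G$ be prime and not complete, and put $\delta=\varepsilon/(2m)$. Start from the stage $f_C=\beta_C$, $r_C=\delta\beta_C$. For $k=1,2,\dots$ apply Lemma~\ref{lem:step} with $R=k$, $\zeta=4^{-k}$ and $\theta=2^{-k}\min(\theta_0,\delta/K)$.

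By part (ii), the values of $D$ are $O(k4^{-k})$, and the increments of $\mu$ and $\mu'$ have norm $O(k2^{-k})$. So $\mu$ and $\mu'$ converge in norm, and their limits have the same clique marginals. By part (i), each $f_C$ converges locally uniformly to a positive continuous function, and each $r_C$ is eventually constant on every compact set. The two limits are thus positive and continuous, and they factorize on $\G$. They are different, because their log-ratio at $0$ is still $m\delta$. Their univariate marginals agree, so a common translation turns them into distinct elements of $\mathcal M(\G)$ satisfying~\eqref{same}. If $\G$ has no universal node, part (iii) gives $|r_C|\le2\delta$, and the log-ratio is bounded by $\varepsilon$.

\emph{Necessity for general graphs.} Let $\G$ be not decomposable, respectively not cone-decomposable. If it is prime, the previous step applies. Otherwise it has a proper decomposition $(A,B,C)$ in which one part, say $\G_{A\cup B}$, is not decomposable, respectively not cone-decomposable. By induction there is a pair $\mu,\mu'$ as required on this part. Extend both by~\eqref{attach} with $I=A\cup B$. The extensions are positive and continuous, factorize on $\G$, and have the same ratio as $\mu$ and $\mu'$.

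For $w\in C$ we have $w^-\in B\cup C$. So the marginals of the extensions on $B\cup C$ are determined by $\mu_B=\mu'_B$, and they agree. Every clique of $\G$ is contained in $B\cup C$ or is a complete subset of $A\cup B$. This proves~\eqref{same}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Let $I$ be the node set of a chordless cycle of length at least four. The graph $\G_I$ is prime, and its cliques are its edges. Define $b$ and $h$ for this graph as in Appendix~\ref{app:pat}, with $\Omega$ the full cube $\{0,1\}^{E(\G_I)}$, $o\in I$ and $L$ large. Put
\[
\mu(x_I)=e^{-x_o}\sum_{\omega\in\Omega}c_\omega\,b\{x_I-h(\omega)\},
\]
where $c_0=2$ and $c_\omega=1$ otherwise. Extend $\mu$ to $\bar\mu$ by~\eqref{attach}.

Every separation statement extends to a partition $(A,B,C)$ of $V$ in which $B$ separates $A$ from $C$. For the global Markov property it thus suffices to write $\bar\mu$ as a function of $x_{A\cup B}$ times a function of $x_{B\cup C}$. The factors added in~\eqref{attach} belong to edges, so only $\mu$ needs attention, and only if $I$ meets both $A$ and $C$. In that case $B$ contains two non-adjacent nodes $v,w$ of the cycle. Their states determine $\omega$. By~\eqref{far}, the difference $x_v-x_w$ then determines which summand of $\mu$ can be non-zero. Each summand is a product over edges, so $\mu$ has the required form.

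Set $h_w(\omega)=0$ for $w\notin I$. Each clique of $\G$ meets $I$ in a subset of some edge $e$ of the cycle, and $h(\omega)$ restricted to that clique does not depend on $\omega_e$. For almost every $x$ with $b(x_I)>0$, a factorization of $\bar\mu$ on $\G$ would therefore give
\[
\prod_{\omega\in\Omega}\bar\mu\{x+h(\omega)\}^{(-1)^{\sum_e\omega_e}}=1.
\]
The factor $e^{-x_o}$ and the factors added in~\eqref{attach} cancel in this product for the same reason. The summands of $\mu$ have disjoint supports, so the product equals $c_0=2$, a contradiction.
\end{proof}

\end{document}
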